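\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fra}{\mathfrak a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The square root of a parabolic operator\\ by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL=\partial_t-{\rm div}(A(x,t)\nabla_x)$ act on $L^2(0,\tau,L^2(\Omega))$, with variational boundary conditions and zero initial value. Ouhabaz determined the domain of $\sqrt{\LL}$ when the elliptic operators have the Kato square root property and their forms are piecewise $C^\alpha$ in $t$ with $\alpha>\frac12$. We give a short proof which needs no maximal regularity in $L^2(\Omega)$, no imaginary powers and no interpolation of operators. It compares $e^{-h\LL}$ with translation in time by means of the energy inequality, and it works for every $\alpha>0$.
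\end{abstract}

\section{Introduction and the main result}

Let $\Omega\subseteq\RR^d$ be open, let $0<\tau<\infty$, and let $A(x,t)$ be a measurable complex $d\times d$ matrix on $\Omega\times(0,\tau)$ such that
\begin{equation}\label{ell}
{\rm Re}\,\langle A(x,t)\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad |A(x,t)\xi|\le\Lambda|\xi|\qquad(\xi\in\CC^d)
\end{equation}
for some $\kappa,\Lambda>0$. The parabolic Kato problem asks whether the square root of $\partial_t-{\rm div}(A\nabla_x)$ measures exactly one derivative in $x$ and half a derivative in $t$. On $\RR^{d+1}$ the answer is positive. This is due to K.~Nystr\"om \cite{Ny} for coefficients independent of $t$, and to P.~Auscher, M.~Egert and K.~Nystr\"om \cite{AEN} in general. A.~Ataei, M.~Egert and K.~Nystr\"om \cite{AtEN} later simplified the proof. On the cylinder $\Omega\times(0,\tau)$, a positive answer was given by E.M.~Ouhabaz \cite{Ou} under a regularity assumption in $t$. The purpose of this note is to give a simpler proof of his theorem.

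Put $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. The boundary conditions are encoded by a closed subspace $V$ of $H^1(\Omega)$ with $H^1_0(\Omega)\subseteq V$. Let $V'$ be its antidual, so that $V\subseteq H\subseteq V'$. The form
\[
\fra(t,f,g)=\langle\cA(t)f,g\rangle=\int_\Omega A(x,t)\nabla f\cdot\overline{\nabla g}\,dx\qquad(f,g\in V)
\]
defines $\cA(t):V\to V'$, and $L(t)$ denotes the part of $\cA(t)$ in $H$.

There are two assumptions. The first is that $\fra$ is \emph{piecewise $C^\alpha$}: for some partition $0=\tau_0<\dots<\tau_n=\tau$ and some $M$,
\begin{equation}\label{hol}
\|\cA(t)-\cA(s)\|_{V\to V'}\le M|t-s|^\alpha\qquad\text{for } s,t\in(\tau_j,\tau_{j+1}),\ 0\le j<n.
\end{equation}
The second is the elliptic square root property, with constants independent of $t$:
\begin{equation}\label{kato}
D\big(\sqrt{L(t)}\big)=V\quad\text{and}\quad\big\|\sqrt{L(t)}\,f\big\|+\|f\|\approx\|f\|_V.
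\end{equation}
This is the form in which the property is used in \cite{Ou}; see Remark \ref{rem}(1) on how it is worded there. It holds for Hermitian $A$, for $\Omega=\RR^d$ \cite{AHLMT}, and for Dirichlet, Neumann and mixed conditions on a large class of rough domains \cite{BEH}.

Set $\HH=L^2(0,\tau,H)$, $\VV=L^2(0,\tau,V)$ and $W=\VV\cap H^1(0,\tau,V')$. We work with the variational realization of the parabolic operator,
\[
\LL u=u'+\cA(\cdot)u,\qquad D(\LL)=\{u\in W:\ u(0)=0,\ u'+\cA(\cdot)u\in\HH\}.
\]

\begin{theorem}\label{main}
Assume \eqref{ell}, \eqref{kato}, and \eqref{hol} for some $\alpha>0$. Then $\LL$ is maximal accretive on $\HH$,
\[
D\big(\sqrt\LL\big)=\Big\{u\in H^{\frac12}(0,\tau,H)\cap L^2(0,\tau,V):\ \int_0^\tau\|u(t)\|^2\,\frac{dt}{t}<\infty\Big\},
\]
and on this space
\[
\big\|\sqrt\LL\,u\big\|_\HH\approx\|\nabla_xu\|_\HH+\|u\|_{H^{\frac12}(0,\tau,H)}+\Big(\int_0^\tau\|u(t)\|^2\,\frac{dt}{t}\Big)^{1/2}.
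\]
\end{theorem}

For $\alpha>\frac12$ this is Theorem 1.2 of \cite{Ou}. The $L^p$-versions proved in that paper are not considered here.

The space $H^{\frac12}(0,\tau,H)$ is the usual fractional Sobolev space. We use its classical description by the Slobodeckij double integral (see \cite[Chapter 1]{LM} or \cite[Section 4.4]{Tr}). Thus the sum of the last two terms in the theorem is equivalent to $N(u)$, where
\begin{equation}\label{N}
N(u)^2=\int_0^\tau\|u(t)\|^2\,\frac{dt}{t}+\iint_{0<s<t<\tau}\frac{\|u(t)-u(s)\|^2}{(t-s)^2}\,ds\,dt.
\end{equation}

The idea of the proof is as follows. Let $U(t,s)$ be the propagator of $u'+\cA(t)u=0$. For arbitrary measurable coefficients, $\|\sqrt\LL\,u\|_\HH^2$ is equivalent to the right-hand side of \eqref{N} \emph{with $u(s)$ replaced by $U(t,s)u(s)$}. So we only have to estimate $U(t,s)f-f$ for a single vector $f\in V$, and the energy inequality does this. A duality argument then shows that $D(\sqrt\LL)\subseteq\VV$.

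The proof in \cite{Ou} first determines $D(\LL)$. For this it uses the maximal regularity theorem of B.~Haak and E.M.~Ouhabaz \cite{HO}, which rests on pseudo-differential operators with operator-valued symbols (see \cite{DZ} for another approach to maximal regularity). It then needs bounded imaginary powers of three operators, interpolation of analytic families, and the Lions--Magenes description of a critical interpolation space. None of these steps occurs below. In fact the first one is false in our generality, since L.~Niebel \cite{Ni} has shown that maximal regularity can fail for real scalar coefficients that are $C^{1/2}$ in $t$. We also do not need the Carleson measure estimates of \cite{AEN,AtEN}, which on the whole space have the advantage of requiring no regularity in $t$.

The individual tools are classical. Lemma \ref{lem1} is a known fact, usually derived from \cite{Ka,Li} and interpolation theory, and we include a direct proof. The semigroup in Lemma \ref{lem2} is the evolution semigroup of J.~Howland \cite{Ho}, see also \cite{CL}. Freezing the coefficients goes back to Sobolevskii and Tanabe (see \cite{Ta}) and is also used in \cite{HO}. Obtaining one square root inequality from the opposite one for the adjoint is an idea of J.L.~Lions \cite{Li} and T.~Kato \cite{Ka}, and \cite{Ou} uses it in the other direction. The contribution of this note is the reduction of the theorem to the elementary Lemma \ref{lem3}.

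Constants $C$, and those implicit in $\approx$, depend only on $\tau$ and the data in \eqref{ell}--\eqref{kato}.

\section{Proof of Theorem \ref{main}}

Write $Pu=u'+\cA(\cdot)u$ and $P^\sharp v=-v'+\cA(\cdot)^*v$. All we need about parabolic equations is Lions' theorem on weak solutions, which requires only \eqref{ell}. See \cite[Chapter XVIII, \S\S1 and 3]{DL}.

\begin{theorem}\label{lions}
Let $0\le s<t\le\tau$. The space $W(s,t)=L^2(s,t,V)\cap H^1(s,t,V')$ embeds into $C([s,t],H)$, and its elements satisfy
\begin{equation}\label{green}
(u(t),v(t))-(u(s),v(s))=\int_s^t\Big(\langle Pu,v\rangle-\overline{\langle P^\sharp v,u\rangle}\Big)\,dr.
\end{equation}
Given $f\in H$ and $g\in L^2(s,t,V')$, there is a unique $w\in W(s,t)$ with $Pw=g$ and $w(s)=f$. It satisfies the energy inequality
\begin{equation}\label{energy}
\|w(t)\|^2+\int_s^t\big(\|w\|_V^2+\|w'\|_{V'}^2\big)\,dr\le C\Big(\|f\|^2+\int_s^t\|g\|_{V'}^2\,dr\Big),
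\end{equation}
where $C$ depends only on $\kappa$, $\Lambda$ and $\tau$.
\end{theorem}

Let $(Rv)(t)=v(\tau-t)$, and mark with a tilde the objects associated with the matrix $\widetilde A(x,t)=A(x,\tau-t)^*$. Since $P^\sharp=R\widetilde PR$, the theorem also solves $P^\sharp v=g$ with a prescribed final value.

Let $U(\cdot,s)f$ be the solution of $Pw=0$, $w(s)=f$. Uniqueness gives $U(t,r)U(r,s)=U(t,s)$. Each $U(t,s)$ is a contraction on $H$, because $\frac{d}{dt}\|w\|^2=-2\,{\rm Re}\,\fra(t,w,w)\le0$. If $f\in V$, then $U(\cdot,s)f-f$ vanishes at $s$ and solves the equation with right-hand side $-\cA(\cdot)f$. Hence \eqref{energy} yields
\begin{equation}\label{basic}
\|U(t,s)f-f\|^2+\int_s^t\|U(r,s)f\|_V^2\,dr\le C(t-s)\|f\|_V^2.
\end{equation}
In particular, $\|U(t,s)f-U(t,r)f\|\le\|U(r,s)f-f\|\le C\sqrt{r-s}\,\|f\|_V$ for $s\le r\le t$. Together with continuity in $t$ and the density of $V$, this shows that $U$ is jointly strongly continuous on $H$.

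Next, let $B$ be a maximal accretive operator on a Hilbert space $X$. We use the following standard properties of square roots \cite[Chapter 3]{Ha}. The space $D(B)$ is a core for $\sqrt B$, and $(\sqrt B)^*=\sqrt{B^*}$. For $\varepsilon>0$, the operators $\sqrt{B+\varepsilon}$ and $\sqrt B$ have the same domain, and their difference has norm at most an absolute constant times $\sqrt\varepsilon$. If $e^{-rB}$ decays exponentially, then $B^{-1/2}=\int_0^\infty(\pi r)^{-1/2}e^{-rB}\,dr$.

We also use Sz.-Nagy's dilation theorem \cite[Section I.8]{SF}: there is a self-adjoint operator $S$ on a Hilbert space containing $X$ such that $e^{-rB}=\Pi e^{-irS}|_X$ for $r\ge0$, where $\Pi$ is the orthogonal projection onto $X$. Finally, recall that
\begin{equation}\label{pi}
\int_0^\infty|1-e^{-ih\xi}|^2\,\frac{dh}{h^2}=\pi|\xi|\qquad(\xi\in\RR).
\end{equation}

\begin{lemma}\label{lem1}
For $u\in X$ put $[u]_B^2=\int_0^\infty\|u-e^{-hB}u\|_X^2\,\frac{dh}{h^2}$.
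\begin{enumerate}
\item[(i)] If $u\in D(\sqrt B)$, then $[u]_B\le\sqrt\pi\,\|\sqrt B\,u\|_X$.
\item[(ii)] If $B$ is invertible and $[u]_B<\infty$, then $u\in D(\sqrt B)$ and $\|\sqrt B\,u\|_X\le\sqrt\pi\,[u]_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k(r)=(\pi r)^{-1/2}$ for $r>0$ and $k(r)=0$ otherwise. The function $k_h=k-k(\cdot-h)$ is integrable. Its Laplace transform on ${\rm Re}\,z\ge0$ is $(1-e^{-hz})/\sqrt z$, with value $0$ at $z=0$. We have
\[
u-e^{-hB}u=\int_0^\infty k_h(r)\,e^{-rB}\sqrt B\,u\,dr.
\]
Indeed, for $B+\varepsilon$ this follows from the formula for $(B+\varepsilon)^{-1/2}$, and we may let $\varepsilon\to0$. If $\mu$ is the spectral measure of $S$ at the vector $\sqrt B\,u$, it follows that
\[
\|u-e^{-hB}u\|_X^2\le\int_{\RR\setminus\{0\}}\frac{|1-e^{-ih\xi}|^2}{|\xi|}\,d\mu(\xi).
\]
Integrate against $dh/h^2$ and use \eqref{pi}.

(ii) For $v\in D(B^*)$, the function $F(h)=h^{-1}(u,v-e^{-hB^*}v)_X$ tends to $(u,B^*v)_X$ at $0$ and to $0$ at infinity. The identity $(I-T)^2=2(I-T)-(I-T^2)$ and Frullani's integral give
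\begin{align*}
\int_0^\infty\big(u-e^{-hB}u,\,v-e^{-hB^*}v\big)_X\,\frac{dh}{h^2}
&=2\int_0^\infty\frac{F(h)-F(2h)}{h}\,dh\\
&=(2\log2)\,(u,B^*v)_X.
\end{align*}
By the Cauchy--Schwarz inequality and (i) for $B^*$, we get $|(u,B^*v)_X|\le\sqrt\pi\,[u]_B\|\sqrt{B^*}\,v\|_X$. Since $B$ is invertible, $\sqrt{B^*}\,v$ runs through all of $D(\sqrt{B^*})$. Hence $u$ lies in the domain of $(\sqrt{B^*})^*=\sqrt B$, with the stated bound.
\end{proof}

\begin{lemma}\label{lem2}
Assume \eqref{ell}. Then $\LL$ is invertible and maximal accretive, $\LL^*=R\widetilde\LL R$, and for all $u\in\HH$
\begin{equation}\label{formula}
[u]_\LL^2=\int_0^\tau\|u(t)\|^2\,\frac{dt}{t}+\iint_{0<s<t<\tau}\frac{\|u(t)-U(t,s)u(s)\|^2}{(t-s)^2}\,ds\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Invertibility is contained in Theorem \ref{lions}. Define
\[
(T_hu)(t)=U(t,t-h)u(t-h)\ \text{ if } t>h,\qquad(T_hu)(t)=0\ \text{ if } t\le h.
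\]
By the properties of $U$, this is a strongly continuous contraction semigroup on $\HH$, and $T_h=0$ for $h\ge\tau$. So $T_h=e^{-hB}$ with $B$ maximal accretive and invertible, and
\[
(B^{-1}g)(t)=\Big(\int_0^\tau T_hg\,dh\Big)(t)=\int_0^tU(t,s)g(s)\,ds.
\]
This is Duhamel's formula for $\LL^{-1}g$. To check it, fix $t$ and $y\in H$, and solve $P^\sharp v=0$ on $(0,t)$ with $v(t)=y$. Applying \eqref{green} on $(0,t)$ and then on $(s,t)$, we get
\[
\big((\LL^{-1}g)(t),y\big)=\int_0^t(g(s),v(s))\,ds=\int_0^t(U(t,s)g(s),y)\,ds.
\]
Thus $B=\LL$. Formula \eqref{formula} now follows from Fubini's theorem: for fixed $t$, the range $h\ge t$ contributes $\|u(t)\|^2/t$, and for $h<t$ we substitute $s=t-h$. Finally, \eqref{green} shows that $R\widetilde\LL R\subseteq\LL^*$. Both operators are bijective, so they are equal.
\end{proof}

The next lemma is the only place where the regularity in time is used.

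\begin{lemma}\label{lem3}
Assume \eqref{ell} and \eqref{hol} with $\alpha>0$. Assume also that $V\subseteq D(\sqrt{L(t)})$ with $\|\sqrt{L(t)}\,f\|\le C\|f\|_V$ uniformly in $t$. Then
\begin{equation}\label{key}
Q_s(f):=\int_s^\tau\frac{\|U(t,s)f-f\|^2}{(t-s)^2}\,dt\le C\|f\|_V^2\qquad(f\in V,\ 0\le s\le\tau).
\end{equation}
Consequently, for all $u\in\VV$,
\begin{equation}\label{compare}
[u]_\LL\le N(u)+C\|u\|_\VV\qquad\text{and}\qquad N(u)\le[u]_\LL+C\|u\|_\VV.
\end{equation}
\end{lemma}

\begin{proof}
Let $a<b$ be consecutive points of the partition, and let $a<s<b$. The function $z(r)=e^{-(r-s)L(s)}f$ is the weak solution for the frozen matrix $A(\cdot,s)$, so \eqref{basic} applies to it. The difference $w=U(\cdot,s)f-z$ satisfies $w(s)=0$ and $Pw=(\cA(s)-\cA(\cdot))z$. By \eqref{energy}, \eqref{hol} and \eqref{basic}, for $s<t\le b$,
\[
\|w(t)\|^2\le C(t-s)^{2\alpha}\int_s^t\|z\|_V^2\,dr\le C(t-s)^{1+2\alpha}\|f\|_V^2.
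\]
Using Lemma \ref{lem1}(i) for $L(s)$, we obtain
\begin{equation}\label{piece}
\int_s^b\frac{\|U(t,s)f-f\|^2}{(t-s)^2}\,dt\le2[f]_{L(s)}^2+C\|f\|_V^2\int_0^\tau h^{2\alpha}\,\frac{dh}{h}\le C\|f\|_V^2.
\end{equation}
By Fatou's lemma as $s\downarrow a$, the final bound also holds for $s=a$.

For $a\le s<b<t$ we write
\[
U(t,s)f-f=U(t,b)\big(U(b,s)f-f\big)+\big(U(t,b)f-f\big).
\]
Since $U(t,b)$ is a contraction and $t-s\ge t-b$, this and \eqref{basic} give
\[
\int_b^\tau\frac{\|U(t,s)f-f\|^2}{(t-s)^2}\,dt\le\frac{2\|U(b,s)f-f\|^2}{b-s}+2Q_b(f)\le C\|f\|_V^2+2Q_b(f).
\]
Hence $Q_s(f)\le C\|f\|_V^2+2Q_b(f)$ for $s\in[a,b)$. Starting from $Q_\tau(f)=0$, we obtain \eqref{key} in $n$ steps.

By \eqref{N}, \eqref{formula} and the triangle inequality, each of $N(u)$ and $[u]_\LL$ is at most the other plus $\big(\int_0^\tau Q_s(u(s))\,ds\big)^{1/2}$. This proves \eqref{compare}.
\end{proof}

\begin{lemma}\label{lem4}
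Under the assumptions of Theorem \ref{main}, $D(\sqrt\LL)\subseteq\VV$ and $\|u\|_\VV\le C\|\sqrt\LL\,u\|_\HH$.
\end{lemma}

\begin{proof}
We first check that Lemma \ref{lem3} applies to $\widetilde A$. Conditions \eqref{ell} and \eqref{hol} are clear. Let $B=I+L(t)$. By \eqref{kato}, for $f\in D(B)$ and $y\in V$,
\[
|(Bf,y)|\le C\|f\|_V\|y\|_V\le C\|\sqrt B\,f\|\,\|y\|_V.
\]
As in Lemma \ref{lem1}(ii), this gives $y\in D(\sqrt{B^*})$ and $\|\sqrt{B^*}\,y\|\le C\|y\|_V$. The same then holds with $L(t)^*$ in place of $B^*$, as required.

Next, we claim that $N(w)\le C\|w\|_W$ if $w\in W$ and $w(0)=0$. Extend $w$ by $w(2\tau-t)$ on $(\tau,2\tau)$ and by zero outside $(0,2\tau)$. The extension belongs to $L^2(\RR,V)\cap H^1(\RR,V')$. Plancherel's theorem, \eqref{pi} and the inequality $\|y\|^2\le\|y\|_{V'}\|y\|_V$ give
\begin{align*}
N(w)^2&\le\int_0^\infty\!\!\int_\RR\|w(t)-w(t-h)\|^2\,dt\,\frac{dh}{h^2}=\pi\int_\RR|\xi|\,\|\widehat w(\xi)\|^2\,d\xi\\
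&\le\pi\|w'\|_{L^2(\RR,V')}\|w\|_{L^2(\RR,V)},
\end{align*}
which proves the claim.

Now let $u\in D(\LL)$. Define $g\in L^2(0,\tau,V')$ by $\langle g(t),y\rangle=(u(t),y)_V$, and solve $P^\sharp v=g$ with $v(\tau)=0$. Applying \eqref{compare} for $\widetilde A$, the claim, and \eqref{energy} to $Rv$, we find
\[
[v]_{\LL^*}=[Rv]_{\widetilde\LL}\le N(Rv)+C\|v\|_\VV\le C\|v\|_W\le C\|u\|_\VV.
\]
By Lemma \ref{lem1}(ii), $v\in D(\sqrt{\LL^*})$ and $\|\sqrt{\LL^*}\,v\|_\HH\le C\|u\|_\VV$. Since $u(0)=v(\tau)=0$, \eqref{green} yields
\[
\|u\|_\VV^2=(\LL u,v)_\HH=\big(\sqrt\LL\,u,\sqrt{\LL^*}\,v\big)_\HH\le C\|\sqrt\LL\,u\|_\HH\,\|u\|_\VV.
\]
This is the estimate on the core $D(\LL)$. It extends to $D(\sqrt\LL)$ because $\VV$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem2}, $\LL$ is maximal accretive and invertible. If $u\in\VV$ and $N(u)<\infty$, then \eqref{compare} and Lemma \ref{lem1}(ii) show that $u\in D(\sqrt\LL)$ and
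\[
\|\sqrt\LL\,u\|_\HH\le C\big(N(u)+\|u\|_\VV\big).
\]
Conversely, let $u\in D(\sqrt\LL)$. Then $u\in\VV$ by Lemma \ref{lem4}. That lemma, \eqref{compare} and Lemma \ref{lem1}(i) give
\[
N(u)+\|u\|_\VV\le[u]_\LL+C\|u\|_\VV\le C\|\sqrt\LL\,u\|_\HH.
\]
As $\|u\|_\HH\le\sqrt\tau\,N(u)$, we may replace $\|u\|_\VV$ by $\|\nabla_xu\|_\HH$ in the resulting equivalence. In view of \eqref{N}, this is the theorem.
\end{proof}

\begin{remark}\label{rem}
(1) In \cite{Ou} the elliptic hypothesis is displayed as the upper bound appearing in Lemma \ref{lem3}. Property \eqref{kato} is then recorded as its consequence by duality, and is used in the proof. The usual duality argument needs the upper bound for both $L(t)$ and $L(t)^*$, and these two bounds together are equivalent to \eqref{kato}. We have read the hypothesis in this sense.

This reading is forced by the conclusion, already for coefficients independent of $t$. Indeed, suppose that $L(t)=L$ satisfies the upper bound and that the conclusion of Theorem \ref{main} holds. For $u(t)=tf$ with $f\in V$, formula \eqref{formula} gives $[u]_\LL\le C(\|f\|+[f]_L)$. By Lemma \ref{lem1}, $\|\nabla f\|\le C(\|f\|+\|\sqrt L\,f\|)$. Since $V$ contains the core $D(L)$ of $\sqrt L$, \eqref{kato} follows.

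(2) The realization used in \cite{Ou} is the restriction of $\LL$ to those $u$ with $u'\in\HH$. It is shown there to be maximal accretive when $\alpha>\frac12$, so in that case the two operators coincide. We have not used this fact.

(3) The H\"older condition enters only through the integral $\int_0^\tau h^{2\alpha}\,\frac{dh}{h}$ in \eqref{piece}. The same proof therefore works if $M|t-s|^\alpha$ in \eqref{hol} is replaced by $\omega(|t-s|)$, where $\omega$ is non-decreasing and $\int_0^\tau\omega(h)^2\,\frac{dh}{h}<\infty$.
\end{remark}

\end{document}
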